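\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\boB}{\mathbb{B}}
\newcommand{\boP}{\mathbb{P}}
\newcommand{\ul}{\omega^{I}/\F}
\newcommand{\res}{\upharpoonright}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Fn}{\operatorname{Fn}}

\begin{document}

\begin{center}
{\large\bf Size and Regularity of an Ultrapower of $\omega$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}

\small
A regular ultrafilter yields a large ultrapower. In \S 2 we prove that
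under GCH the converse holds, with an error of at most two cardinals: if
$\rho$ is the least cardinal such that $\F$ is not $(\omega,\rho)$-regular,
then $\ul$ has size $\rho$, $\rho^+$ or $\rho^{++}$. The corresponding
statement holds for every ultraproduct of infinite sets. It follows that
under GCH, whatever large cardinals exist, no ultrapower of $\omega$ has
singular size. Thus a question in \cite{CK}, answered positively in
\cite{JS} in a model where GCH fails, has a negative answer under GCH.
For this it is enough that $2^{\eta}\leqslant\eta^{+k}$ for all infinite
$\eta$ and a fixed finite $k$. In \S 3 we show, relative to large cardinals,
that the size $\rho^+$ can occur under GCH for every uncountable regular
$\rho$.
\end{quote}

\section{On Notation and Covers}

An internal set in an ultrapower has two sizes: its true cardinality, and
the cardinality that the ultrapower assigns to it. In this paper we bound
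the first by studying the second. We find an internal set of least internal
size $\delta$ that contains all the standard ordinals below a given regular
cardinal. We then show that, if $\delta$ has many elements, the internal
cardinals between $\delta$ and $2^{\delta}$ must have many different true
cofinalities. GCH leaves room for only one. This section sets up the
language for that argument. See \cite{CK} for background on ultraproducts.

The letters $\kappa,\lambda,\mu,\theta,\chi,\eta,\rho,\tau$ denote infinite
cardinals, $\alpha,\beta,\gamma,\sigma$ denote ordinals, and $k,l,m$ denote
natural numbers. The $k$-th successor of $\eta$ is $\eta^{+k}$, and $f''A$
is the image of $A$ under $f$.

Let $\F$ be an ultrafilter on a set $I$. We write $M$ for the ultrapower
$V^I/\F$, $[f]$ for the element of $M$ represented by $f$, and $j$ for the
canonical elementary embedding of $V$ into $M$. We do not assume that $M$
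is well-founded. An element $x$ of $M$ is identified with the set
$\{y\in M:M\models y\in x\}$, and sets of this form are called internal.
For an internal set $x$,
\begin{itemize}
\item $|x|$ is the true cardinality of $x$, and
\item $\|x\|$ is the cardinal of $M$ that $M$ regards as the cardinality
of $x$.
\end{itemize}
We call $x$ $M$-finite iff $\|x\|<j(\omega)$. The letters $\nu,\delta$
denote infinite cardinals of $M$, and $\xi,\zeta$ denote ordinals of $M$.
The terms $\delta^{+k}$ and $2^{\delta}$ are always computed in $M$.
Each $\xi$ is a linear order, and $\cof(\xi)$ is the true cofinality of this
order. If $\nu=[\langle\kappa_i:i\in I\rangle]$, then
$|\nu|=|\prod_{i\in I}\kappa_i/\F|$. In particular $|j(\omega)|=|\ul|$.

A {\em $\theta$-cover} is an internal set $c$ such that
$j''\theta\subseteq c$. If $c$ is a $\theta$-cover, so is $c\cap j(\theta)$.
We say that $\F$ is {\em $(\nu,\theta)$-regular} iff there is a
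$\theta$-cover $c$ with $\|c\|<\nu$, and we write $(\kappa,\theta)$-regular
for $(j(\kappa),\theta)$-regular. This is the notion of \cite{Keisler}. It
says that there are sets $u(i)\subseteq\theta$ of size $<\kappa$, for
$i\in I$, such that $\{i:\alpha\in u(i)\}\in\F$ for every $\alpha<\theta$.
An ultrafilter on $\theta$ is regular iff it is $(\omega,\theta)$-regular.

\begin{Lemma}\label{extend} (folklore)

Let $X$ be internal and let $a_{\alpha}\in X$ for $\alpha<\theta$. Then there
is an internal function $F:j(\theta)\to X$ such that
$F(j(\alpha))=a_{\alpha}$ for all $\alpha<\theta$.
\end{Lemma}

\noindent {\bf Proof:}\quad
Write $X=[\langle X_i:i\in I\rangle]$ with every $X_i$ non-empty, and
$a_{\alpha}=[f_{\alpha}]$ with $f_{\alpha}(i)\in X_i$ for all $i$. Let $F$ be
represented by $i\mapsto\langle f_{\alpha}(i):\alpha<\theta\rangle$.
\quad $\Box$

\begin{Lemma}\label{lower} (folklore; compare \cite{Keisler})

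(1) If $\F$ is $(\nu,\theta)$-regular, then $|\nu|>\theta$.

(2) Suppose $\nu$ is regular in $M$, $\theta$ is singular, and $\F$ is
$(\nu,\eta)$-regular for all $\eta<\theta$. Then $\F$ is
$(\nu,\theta)$-regular.

(3) If $\F$ is $(\omega,\theta)$-regular, then
$|j(\omega)|^{\theta}=|j(\omega)|$, and some $M$-finite set has true size at
least $2^{\theta}$.
\end{Lemma}

\noindent {\bf Proof:}\quad
(1) Let $c\subseteq j(\theta)$ be a $\theta$-cover with $\|c\|<\nu$. If
$|\nu|\leqslant\theta$, Lemma \ref{extend} gives an internal function from
$c$ onto $\nu$, which is impossible.

(2) Let $\tau=\cf(\theta)$ and let $\langle\theta_{\alpha}:\alpha<\tau\rangle$
be a cofinal sequence of infinite cardinals below $\theta$. Let $X$ be the
internal set of all $x\subseteq j(\theta)$ with $\|x\|<\nu$. By
Lemma \ref{extend} there is an internal $F:j(\tau)\to X$ such that
$F(j(\alpha))$ is a $\theta_{\alpha}$-cover for each $\alpha<\tau$. Take a
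$\tau$-cover $c\subseteq j(\tau)$ with $\|c\|<\nu$. Then
$\bigcup_{\zeta\in c}F(\zeta)$ is a $\theta$-cover, and it belongs to $X$
because $\nu$ is regular in $M$.

(3) Let $c\subseteq j(\theta)$ be an $M$-finite $\theta$-cover. The internal
functions from $c$ to $j(\omega)$ form a set of internal size $j(\omega)$.
By Lemma \ref{extend}, every $\theta$-sequence from $j(\omega)$ has the form
$\langle F(j(\alpha)):\alpha<\theta\rangle$ for one of these functions $F$.
This proves the equation. The internal power set of $c$ is $M$-finite, and it
contains the pairwise distinct sets $j(A)\cap c$ for $A\subseteq\theta$.
\quad $\Box$

\bigskip

Let $\rho(\nu)$ be the least infinite cardinal $\theta$ such that $\F$ is not
$(\nu,\theta)$-regular. We write $\rho(\omega)$ for $\rho(j(\omega))$.

\begin{Remark}\label{rho}
By Lemma \ref{lower}, $\rho(\nu)$ exists and $\rho(\nu)\leqslant|\nu|$.
Moreover, $\rho(\nu)$ is a regular cardinal whenever $\nu$ is regular in $M$.
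So to show that $|\nu|$ is regular for such a $\nu$, it is enough to show
that $|\nu|<\rho(\nu)^{+\omega}$.
\end{Remark}

\section{Singular Cardinal as the Size of an Ultrapower of $\omega$}

Frayne, Morel and Scott \cite{FMSc} showed that a regular ultrafilter on
$\theta$ gives an ultrapower of $\omega$ of size $2^{\theta}$. By
Lemma \ref{lower}(3), the size $\lambda$ of any proper ultrapower of $\omega$
satisfies $\lambda^{\omega}=\lambda$. Under GCH these facts show that every
successor cardinal is the size of an ultrapower of $\omega$, and that no
singular cardinal of countable cofinality is. The remaining limit cardinals
are the subject of two questions of Chang and Keisler (page 252 of
\cite{CK}): can the size be singular, and can it be inaccessible?
Question 16 of \cite{Foreman1} also concerns the possible cardinalities of
ultrapowers.

Jin and Shelah \cite{JS} answered both questions of Chang and Keisler
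positively, assuming a Laver-indestructible supercompact cardinal $\kappa$.
They showed that every $\lambda$ with $\lambda^{\kappa}=\lambda$ is then the
size of an ultrapower of $\omega$, and that so is $\kappa$. Their hypothesis
implies that GCH fails badly below $\kappa$. This leaves the following
question.

\begin{Question}\label{question1}
Is it consistent with GCH that an ultrapower of $\omega$ has singular size?
\end{Question}

By Lemma \ref{lower}(3), a singular size of cofinality $\theta$ can only come
from an ultrafilter that is not $(\omega,\theta)$-regular. So there is a more
basic question behind the first one.

\begin{Question}\label{question2}
Assume GCH. If $\ul$ is large enough compared with $\theta$, must $\F$ be
$(\omega,\theta)$-regular?
\end{Question}

Neither question is difficult in the absence of large cardinals. Donder
\cite{Donder} proved that if there is no inner model with a measurable
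cardinal, then every uniform ultrafilter on $\kappa$ is
$(\omega,\theta)$-regular for all $\theta<\kappa$. With large cardinals,
however, GCH is compatible with very irregular ultrafilters; see Magidor
\cite{Magidor}, Laver \cite{Laver}, Foreman, Magidor and Shelah \cite{FMSh},
and Huberich \cite{Huberich}. From a super-almost-huge cardinal, Eskew
\cite{Eskew} obtained a model of GCH in which every uncountable regular
$\lambda$ carries a uniform ultrafilter $\F$ with
$|\omega^{\lambda}/\F|=\lambda$. Eskew and Hayut \cite{EH} realized all the
sizes that GCH allows for ultrapowers among the $\omega_n$'s.

The closest earlier upper bound known to us is due to Silver \cite{Silver}.
It assumes that the ultrafilter is indecomposable throughout an interval of
cardinals, which is much stronger than being non-regular. Lipparini
\cite{Lipparini} surveys the ZFC results on regularity and decomposability.
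We have not found an answer to either question in the literature. The next
theorem answers Question \ref{question1} negatively and
Question \ref{question2} positively. It makes no assumption on large
cardinals, on the index set, or on the ultrafilter.

\begin{Theorem}\label{gch}
Assume GCH. Let $\F$ be an ultrafilter on $I$, let $\kappa_i$ be an infinite
cardinal for each $i\in I$, and let $\rho=\rho(\nu)$, where
$\nu=[\langle\kappa_i:i\in I\rangle]$. Then
\[\rho\leqslant\Bigl|\prod_{i\in I}\kappa_i/\F\Bigr|\leqslant\rho^{++}.\]
If every $\kappa_i$ is regular, then the size of this ultraproduct is a
regular cardinal. In particular, no ultrapower of $\omega$ has singular size.
\end{Theorem}

\begin{Remark}
In Eskew's model every infinite regular cardinal is the size of an ultrapower
of $\omega$. By Theorem \ref{gch}, no model of GCH has any other sizes. In
this sense the two results together determine the possible sizes of an
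ultrapower of $\omega$ under GCH.
\end{Remark}

Theorem \ref{gch} comes from a local result that needs less than GCH.

\begin{Theorem}\label{local}
Let $1\leqslant k<\omega$, and suppose that $2^{\eta}\leqslant\eta^{+k}$ for
every infinite $\eta\leqslant\theta^+$. If $\F$ is an ultrafilter and $\nu$
is an infinite cardinal of $M$ with $|\nu|>(2^{\theta})^{+k}$, then $\F$ is
$(\nu,\theta)$-regular.
\end{Theorem}

This gives a theorem of ZFC, which shows that a large failure of GCH, as in
\cite{JS}, cannot be avoided.

\begin{Theorem}\label{zfc}
Suppose some ultrapower of $\omega$ has singular size, of cofinality
$\theta$.

(1) For every $k<\omega$ there is an infinite $\eta\leqslant\theta^+$ with
$2^{\eta}>\eta^{+k}$.

(2) If $\theta<\aleph_{\omega}$, then $2^{\theta}>\aleph_{\omega}$.
\end{Theorem}

For example, if $2^{\aleph_1}<\aleph_{\omega}$, then neither
$\aleph_{\omega_1}$ nor $\beth_{\omega_1}$ is the size of an ultrapower of
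$\omega$.

We record two more consequences. Following \cite{KS} and \cite{JS}, call
$\ul$ $\lambda$-Archimedean iff it has size $\lambda$ and each of its
elements has fewer than $\lambda$ predecessors.

\begin{Corollary}\label{cor}
Assume GCH.

(1) Let $\mu$ be singular. Then $\F$ is $(\omega,\mu)$-regular iff
$|\ul|\geqslant\mu$. In particular, an ultrafilter $\F$ on $\mu$ is regular
iff $|\omega^{\mu}/\F|=2^{\mu}$.

(2) If $\lambda>\omega$ and some ultrapower of $\omega$ is
$\lambda$-Archimedean, then $\lambda$ is either strongly inaccessible or the
successor of a regular cardinal.
\end{Corollary}

For the next four lemmas fix an ultrafilter $\F$ and a regular cardinal
$\chi$. Let
\[K=\{\zeta\in j(\chi):\zeta<j(\alpha)\mbox{ for some }\alpha<\chi\}.\]
This is an initial segment of $j(\chi)$, which need not be internal. The
ordinals of $M$ outside $K$ are exactly the upper bounds of $j''\chi$. Call
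an internal set $x$ {\em small} iff $\|x\|<\|c\|$ for every $\chi$-cover $c$.
Let $\delta(\chi)$ be the least internal size of a $\chi$-cover. Since $M$
may be ill-founded, $\delta(\chi)$ need not exist. When it does, $x$ is small
iff $\|x\|<\delta(\chi)$.

The first three lemmas are essentially known. For well-founded $M$ they go
back to Ketonen \cite{Ketonen}; least covers in well-founded ultrapowers are
also used in \cite{You}. The main step of Lemma \ref{least} is Kanamori's
theorem on least functions (Corollary 2.6 of \cite{Kanamori}). We prove all
three, because we need them for arbitrary index sets and ill-founded $M$.

\begin{Lemma}\label{bounded}
If $d\subseteq j(\chi)$ is small, then $d\cap K\subseteq j(\gamma)$ for some
$\gamma<\chi$.
\end{Lemma}

\noindent {\bf Proof:}\quad
Otherwise there is a continuous increasing sequence
$\langle\gamma_{\alpha}:\alpha<\chi\rangle$ in $\chi$, with $\gamma_0=0$, such
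that $d$ meets every interval $[j(\gamma_{\alpha}),j(\gamma_{\alpha+1}))$.
Let $p:\chi\to\chi$ take the value $\alpha$ on
$[\gamma_{\alpha},\gamma_{\alpha+1})$. By elementarity $j(p)$ takes the value
$j(\alpha)$ on $[j(\gamma_{\alpha}),j(\gamma_{\alpha+1}))$. So $j(p)''d$ is a
$\chi$-cover of internal size at most $\|d\|$, a contradiction.
\quad $\Box$

\begin{Lemma}\label{least} (Kanamori, Ketonen)

If $\theta<\chi$ and $\F$ is not $(\omega,\theta)$-regular, then
$\delta(\chi)$ exists.
\end{Lemma}

\noindent {\bf Proof:}\quad
Every $\chi$-cover is a $\theta$-cover, so every $M$-finite set is small.

\medskip

{\bf Claim \ref{least}.1.}\quad $j''\chi$ has a least upper bound among the
ordinals of $M$.

\medskip

Proof of Claim \ref{least}.1:\quad Suppose not. By recursion on
$\beta<\theta$ we choose $g_{\beta}:I\to\chi$ and $\gamma_{\beta}<\chi$ such
that
\begin{itemize}
\item[(a)] $[g_{\beta}]\notin K$;
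\item[(b)] for all $\alpha<\beta$ and $i\in I$, if
$g_{\alpha}(i)>\gamma_{\beta}$, then $g_{\beta}(i)<g_{\alpha}(i)$.
\end{itemize}
Let $\beta\leqslant\theta$ and suppose the choices have been made below
$\beta$. Put $\gamma=\sup_{\alpha<\beta}\gamma_{\alpha}<\chi$ and
\[u_{\beta}(i)=\{\alpha<\beta:g_{\alpha}(i)>\gamma\}.\]
By (b), the map $\alpha\mapsto g_{\alpha}(i)$ is strictly decreasing on
$u_{\beta}(i)$. So every $u_{\beta}(i)$ is finite.

If $\beta<\theta$, let $s(i)=\{g_{\alpha}(i):\alpha\in u_{\beta}(i)\}$. Then
$[s]$ is $M$-finite, hence small. By Lemma \ref{bounded} choose
$\gamma_{\beta}\geqslant\gamma$ with $[s]\cap K\subseteq j(\gamma_{\beta})$.
Let $h(i)$ be the least element of $s(i)\cup\{\chi\}$ greater than
$\gamma_{\beta}$. Then $[h]\notin K$, so $[h]$ is an upper bound of
$j''\chi$, and by assumption there is a smaller one. Since $h(i)>0$ for all
$i$, we can represent that smaller bound by a function $g_{\beta}$ with
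$g_{\beta}(i)<h(i)$ for all $i$. Now (a) is clear. If $\alpha<\beta$ and
$g_{\alpha}(i)>\gamma_{\beta}$, then $g_{\alpha}(i)\in s(i)$, so
$g_{\beta}(i)<h(i)\leqslant g_{\alpha}(i)$. This gives (b).

At the end, (a) implies that $\{i:\alpha\in u_{\theta}(i)\}\in\F$ for every
$\alpha<\theta$. So $\F$ is $(\omega,\theta)$-regular, a contradiction.
\quad $\Box$ (Claim \ref{least}.1)

\medskip

Let $\xi$ be the least upper bound. Then $\xi$ is a limit ordinal of $M$, and
its elements are exactly those of $K$. Working in $M$, choose a cofinal
$d\subseteq\xi$ of least cardinality. If $c$ is a $\chi$-cover, then
$c\cap\xi$ is cofinal in $\xi$, so $\|c\|\geqslant\|d\|$. By
Lemma \ref{bounded}, $d$ is not small. So some $\chi$-cover has internal size
$\|d\|$, and $\delta(\chi)=\|d\|$. \quad $\Box$

\begin{Lemma}\label{cofinality}
If $\delta(\chi)$ exists, then
$j(\omega)\leqslant\delta(\chi)\leqslant j(\chi)$ and
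$\cof(\delta(\chi))=\chi$.
\end{Lemma}

\noindent {\bf Proof:}\quad
Let $c\subseteq j(\chi)$ be a $\chi$-cover with $\|c\|=\delta(\chi)$. If $c$
were $M$-finite, its largest element would lie outside $j''\chi$, and
removing it would leave a smaller cover. This proves the inequalities.

Let $e:\delta(\chi)\to c$ be an internal bijection. For each
$\zeta<\delta(\chi)$ the set $e''\zeta$ is small. By Lemma \ref{bounded} it
contains $j(\alpha)$ for only boundedly many $\alpha<\chi$. Hence
$\{e^{-1}(j(\alpha)):\alpha<\chi\}$ is cofinal in $\delta(\chi)$. Since
$\chi$ is regular, it also follows that fewer than $\chi$ of the sets
$e''\zeta$ cannot cover $j''\chi$. So no set of size $<\chi$ is cofinal in
$\delta(\chi)$. \quad $\Box$

\bigskip

The next lemma is the new step. It uses the fact that ladders on a stationary
set cannot be told apart by initial segments of a fixed length, a familiar
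consequence of Fodor's lemma (compare \cite{Stone}). The case $\mu=\chi^+$ of
Claim \ref{key}.3 is related to an argument of Benda and Ketonen \cite{BK}
with eventually different functions. The point here is that each of several
cardinals $\mu$ must occur as a cofinality just above $\delta(\chi)$.

\begin{Lemma}\label{key}
Suppose $\delta=\delta(\chi)$ exists, $1\leqslant k<\omega$, and
$M\models 2^{\delta}\leqslant\delta^{+k}$. Then
$|\delta|\leqslant(2^{<\chi})^{+k}$.
\end{Lemma}

\noindent {\bf Proof:}\quad
Let $\tau=2^{<\chi}$. Since $\chi$ is regular,
$\tau^{<\chi}=\tau\geqslant\chi$. By Hausdorff's formula,
$(\tau^{+m})^{<\chi}=\tau^{+m}$ for every $m<\omega$. Suppose toward a
contradiction that $|\delta|\geqslant\tau^{+(k+1)}$.

Fix a $\chi$-cover $c\subseteq j(\chi)$ with $\|c\|=\delta$. Let $X$ be the
internal set of all internal functions from $c$ to $\delta$. Since $\delta$
is infinite in $M$, we have $\|X\|=2^{\delta}\leqslant\delta^{+k}$.

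Let $\mu$ be any one of $\tau^{+1},\ldots,\tau^{+(k+1)}$. Then $\mu$ is
regular, $\chi<\mu\leqslant|\delta|$, and $|\alpha|^{<\chi}<\mu$ for every
$\alpha<\mu$. By Lemma \ref{extend} there is an internal
$F:j(\mu)\to\delta$ that is one-one on $j''\mu$. Let
\[S=\{\beta<\mu:\cf(\beta)=\chi\},\]
a stationary subset of $\mu$. For each $\beta\in S$ choose an increasing
cofinal map $s_{\beta}:\chi\to\beta$, and put
\[r_{\beta}=(F\circ j(s_{\beta}))\res c\in X.\]
For an internal $Y\subseteq X$ let $S(Y)=\{\beta\in S:r_{\beta}\in Y\}$. This
set is formed in $V$, and stationarity below refers to $\mu$ in $V$.

\medskip

{\bf Claim \ref{key}.1.}\quad If $\|Y\|<\delta$, then $S(Y)$ is
non-stationary.

\medskip

Proof of Claim \ref{key}.1:\quad
For distinct $r,r'\in X$ let $\Delta(r,r')$ be the least $\zeta\in c$ with
$r(\zeta)\neq r'(\zeta)$. It exists because $r$ and $r'$ are internal. The set
\[d=\{\Delta(r,r'):r,r'\in Y,\ r\neq r'\}\]
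is internal, and $\|d\|\leqslant\|Y\times Y\|<\delta$. By
Lemma \ref{bounded} there is a $\gamma<\chi$ with
$d\cap K\subseteq j(\gamma)$.

Suppose $S(Y)$ is stationary. The function $\beta\mapsto\sup s_{\beta}''\gamma$
is regressive on $S$, so by Fodor's lemma it has a constant value
$\sigma<\mu$ on a subset of $S(Y)$ of size $\mu$. There are fewer than $\mu$
functions from $\gamma$ to $\sigma+1$. So there are $\beta\neq\beta'$ in
$S(Y)$ with $s_{\beta}\res\gamma=s_{\beta'}\res\gamma$. By elementarity,
\[j(s_{\beta})\res j(\gamma)=j(s_{\beta'})\res j(\gamma).\]
Thus $r_{\beta}$ and $r_{\beta'}$ agree at every point of $c\cap j(\gamma)$,
standard or not.

On the other hand $s_{\beta}(\alpha)\neq s_{\beta'}(\alpha)$ for some
$\alpha<\chi$, because the two ranges have different suprema. We have
$j(\alpha)\in c$, and $F$ is one-one on $j''\mu$, so
\[r_{\beta}(j(\alpha))=F(j(s_{\beta}(\alpha)))\neq
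F(j(s_{\beta'}(\alpha)))=r_{\beta'}(j(\alpha)).\]
Therefore
$j(\gamma)\leqslant\Delta(r_{\beta},r_{\beta'})\leqslant j(\alpha)$. So
$\Delta(r_{\beta},r_{\beta'})$ belongs to $d\cap K$ but not to $j(\gamma)$,
contrary to the choice of $\gamma$. \quad $\Box$ (Claim \ref{key}.1)

\medskip

{\bf Claim \ref{key}.2.}\quad If $\|Y\|\leqslant\delta$, then $S(Y)$ is
non-stationary.

\medskip

Proof of Claim \ref{key}.2:\quad
There is an internal injection of $Y$ into $\delta$, and $\cof(\delta)=\chi$
by Lemma \ref{cofinality}. So $Y$ is a union of $\chi$ internal sets, each of
internal size $<\delta$. By Claim \ref{key}.1, $S(Y)$ is a union of $\chi$
non-stationary sets, and $\chi<\mu$. \quad $\Box$ (Claim \ref{key}.2)

\medskip

{\bf Claim \ref{key}.3.}\quad $\cof(\delta^{+l})=\mu$ for some $l$ with
$1\leqslant l\leqslant k$.

\medskip

Proof of Claim \ref{key}.3:\quad
Let $l$ be the least natural number for which there is an internal
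$Y\subseteq X$ such that $\|Y\|\leqslant\delta^{+l}$ and $S(Y)$ is
stationary. Since $S(X)=S$, such a number exists and $l\leqslant k$. By
Claim \ref{key}.2, $l\geqslant 1$. Fix such a $Y$ and an internal injection
$e:Y\to\delta^{+l}$. For $\zeta<\delta^{+l}$ let
\[Y_{\zeta}=\{r\in Y:e(r)<\zeta\}.\]
Then $\|Y_{\zeta}\|\leqslant\delta^{+(l-1)}$, so $S(Y_{\zeta})$ is
non-stationary.

In particular $S(Y_{\zeta})\neq S(Y)$ for every $\zeta$. So
$\{e(r_{\beta}):\beta\in S(Y)\}$ is cofinal in $\delta^{+l}$, and
$\cof(\delta^{+l})\leqslant\mu$. If $E$ is any cofinal subset of
$\delta^{+l}$, then $S(Y)=\bigcup_{\zeta\in E}S(Y_{\zeta})$. A union of fewer
than $\mu$ non-stationary sets is non-stationary, so $|E|\geqslant\mu$.
\quad $\Box$ (Claim \ref{key}.3)

\medskip

The cardinal $\delta$ does not depend on $\mu$. By Claim \ref{key}.3, each of
the $k+1$ cardinals $\tau^{+1},\ldots,\tau^{+(k+1)}$ is the cofinality of one
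of the $k$ linear orders $\delta^{+1},\ldots,\delta^{+k}$. This is
impossible. \quad $\Box$

\bigskip

The theorems now follow quickly.

\bigskip

\noindent {\bf Proof of Theorem \ref{local}:}\quad
Suppose $\F$ is not $(\nu,\theta)$-regular. Since $\nu\geqslant j(\omega)$,
it is not $(\omega,\theta)$-regular either. Let $\chi=\theta^+$. By
Lemma \ref{least}, $\delta=\delta(\chi)$ exists. Every $\chi$-cover is a
$\theta$-cover, so $\nu\leqslant\delta$. By Lemma \ref{cofinality},
$j(\omega)\leqslant\delta\leqslant j(\theta^+)$. So the hypothesis and
elementarity give $M\models 2^{\delta}\leqslant\delta^{+k}$. By
Lemma \ref{key},
\[|\nu|\leqslant|\delta|\leqslant(2^{<\chi})^{+k}=(2^{\theta})^{+k},\]
contrary to the assumption on $\nu$. \quad $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{gch}:}\quad
By Remark \ref{rho}, $\rho\leqslant|\nu|$. Theorem \ref{local} with
$\theta=\rho$ and $k=1$ gives $|\nu|\leqslant(2^{\rho})^+=\rho^{++}$. If
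every $\kappa_i$ is regular, then $\nu$ is regular in $M$, so $\rho$ is
regular by Remark \ref{rho}. In that case all three of $\rho$, $\rho^+$ and
$\rho^{++}$ are regular. \quad $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{zfc}:}\quad
Let $\lambda=|\ul|$ be singular of cofinality $\theta$. Then
$\lambda\geqslant\theta^{+\omega}$. Also $\lambda^{\theta}>\lambda$, so by
Lemma \ref{lower}(3), $\F$ is not $(\omega,\theta)$-regular.

(1) Suppose the conclusion fails for some $k$. Then $k\geqslant 1$, and
Theorem \ref{local} gives
$\lambda\leqslant(2^{\theta})^{+k}\leqslant\theta^{+2k}$, a contradiction.

(2) Suppose $\theta<\aleph_{\omega}$ and
$2^{\theta}\leqslant\aleph_{\omega}$. By K\"onig's theorem
$2^{\theta}=\aleph_k$ for some $k$ with $1\leqslant k<\omega$. No
$\theta$-cover is $M$-finite, and $M$ has only finitely many infinite
cardinals $\leqslant j(\theta)$. So $\delta=\delta(\theta)$ exists, and
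$M\models 2^{\delta}\leqslant\delta^{+k}$. Lemma \ref{key} with $\chi=\theta$
gives $\lambda\leqslant|\delta|\leqslant\aleph_{2k}$, a contradiction.
\quad $\Box$

\bigskip

\noindent {\bf Proof of Corollary \ref{cor}:}\quad
(1) If $\F$ is $(\omega,\mu)$-regular, then $|\ul|\geqslant 2^{\mu}$ by
Lemma \ref{lower}(3). Conversely, suppose $|\ul|\geqslant\mu$. By
Theorem \ref{gch}, $\rho(\omega)^{++}\geqslant\mu$. Since $\mu$ is a limit
cardinal, $\rho(\omega)\geqslant\mu$. Since $\rho(\omega)$ is regular,
$\rho(\omega)>\mu$. So $\F$ is $(\omega,\mu)$-regular. The last statement
follows because $|\omega^{\mu}/\F|\leqslant 2^{\mu}$.

(2) Let $\ul$ be $\lambda$-Archimedean. By Theorem \ref{gch}, $\lambda$ is
regular. Suppose $\lambda=\mu^+$ with $\mu$ singular. By (1) and
Lemma \ref{lower}(3), some $M$-finite set $x$ has true size at least
$2^{\mu}=\lambda$. Then $\|x\|$ is an element of $\ul$ with $\lambda$
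predecessors, a contradiction. \quad $\Box$

\begin{Remark}\label{better}
(1) Some assumption on cardinal arithmetic is needed in Theorem \ref{local}.
In the model of \cite{JS} there are arbitrarily large ultrapowers of $\omega$
whose size has cofinality $\kappa^+$. By Lemma \ref{lower}(3), none of the
ultrafilters involved is $(\omega,\kappa^+)$-regular.

(2) Suppose that in Theorem \ref{gch} the cardinal $\rho$ is regular and
$\delta(\rho)$ exists. Then $\nu\leqslant\delta(\rho)$, and Lemma \ref{key}
with $\chi=\rho$ improves the upper bound to $\rho^+$. This applies to every
regular $\rho$ when $\F$ is countably complete, and to every $\F$ when
$\rho<\aleph_{\omega}$.
\end{Remark}

\section{Large Ultrapowers by Non-regular Ultrafilters}

Under GCH a regular ultrafilter on $\theta$ has
$\rho(\omega)=\theta^+=|\omega^{\theta}/\F|$. So the lower bound in
Theorem \ref{gch} is attained. In this section we show that the size of the
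ultrapower can also exceed $\rho(\omega)$. Nothing in \S 2 depends on this.

Let $\lambda>\omega$ be regular and let $Z$ be a set of countable subsets of
$\lambda$. A filter $\D$ on $Z$ is fine iff $\{z:\alpha\in z\}\in\D$ for
every $\alpha<\lambda$. It is normal iff every choice function on a
$\D$-positive set is constant on a $\D$-positive set. It is $\lambda$-dense
iff the Boolean algebra $\Pow(Z)/\D$ has a dense subset of size at most
$\lambda$. The class of $A\subseteq Z$ in this algebra is $[A]_{\D}$. We write
$\Fn(A,\omega)$ for the poset of finite partial functions from $A$ to
$\omega$.

The first lemma collects the published facts that we need.

\begin{Lemma}\label{facts} (see \cite{Foreman1}, \cite{Foreman2} and
\cite{Eskew})

Let $\D$ be a countably complete, normal, fine filter on $Z$ such that
$\Pow(Z)/\D$ has the $\lambda^+$-c.c.

(1) The algebra $\Pow(Z)/\D$ is complete. The generic ultrapower is
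well-founded, and the generic embedding $j^*$ has critical point $\omega_1$
and sends $\omega_1$ to $(\lambda^+)^V$.

(2) Let $\boP$ be a c.c.c.\ poset and let $\bar{\D}$ be the filter on $Z$
generated by $\D$ in $V^{\boP}$. Then $\bar{\D}$ is countably complete,
normal and fine. The Boolean completions of $\boP*(\Pow(Z)/\bar{\D})$ and
$(\Pow(Z)/\D)*j^*(\boP)$ are isomorphic, by a map that sends $(p,1)$ to
$(1,j^*(p))$ for each $p\in\boP$.
\end{Lemma}

The isomorphism in (2) is a case of Foreman's Duality Theorem. The next lemma
adapts the method of Huberich \cite{Huberich}. As in \cite{JS}, the
ultrafilter is first built on the quotient algebra.

\begin{Lemma}\label{build}
Let $\D$ be a countably complete, normal, fine filter on $Z$. Suppose
$\boB=\Pow(Z)/\D$ is complete and $Q\times C$ embeds densely into $\boB$,
where $Q$ is a poset of size at most $\lambda$ with a greatest element, and
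$C=\Fn(\lambda^+,\omega)$. Then there is an ultrafilter $\F\supseteq\D$ such
that $\rho(\omega)=\lambda$ and $|\omega^Z/\F|\geqslant\lambda^+$.
\end{Lemma}

\noindent {\bf Proof:}\quad
We identify conditions in $Q\times C$ with their images in $\boB$. List $Q$
as $\{q_{\beta}:\beta<\lambda\}$, with $q_0$ the greatest element, and let
$Q_{\alpha}=\{q_{\beta}:\beta<\alpha\}$. For $0<\alpha<\lambda$, call
$b\in\boB$ {\em $\alpha$-large} iff every condition in $Q_{\alpha}\times C$
has an extension in $Q_{\alpha}\times C$ that lies below $b$. Call $b$ large
iff it is $\alpha$-large for some such $\alpha$.

\medskip

{\bf Claim \ref{build}.1.}\quad Every maximal anti-chain $A$ in $\boB$ has a
subset $A'$ of size $<\lambda$ such that $\bigvee A'$ is large.

\medskip

Proof of Claim \ref{build}.1:\quad
Fix $q\in Q$. The set of $x\in C$ such that $(q',x)\leqslant a$ for some
$q'\leqslant q$ and some $a\in A$ is dense in $C$. Choose a maximal
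anti-chain $T_q$ of $C$ inside this set; it is countable. For each $x\in T_q$
choose witnesses $q'(q,x)$ and $a(q,x)$. Since $\lambda$ is regular and
uncountable, there is an $\alpha$ with $0<\alpha<\lambda$ such that
$q'(q,x)\in Q_{\alpha}$ whenever $q\in Q_{\alpha}$ and $x\in T_q$. Let
\[A'=\{a(q,x):q\in Q_{\alpha},\ x\in T_q\}.\]
Then $|A'|<\lambda$. Given $(q,y)\in Q_{\alpha}\times C$, take $x\in T_q$
compatible with $y$. The condition $(q'(q,x),x\cup y)$ extends $(q,y)$,
belongs to $Q_{\alpha}\times C$, and lies below $\bigvee A'$.
\quad $\Box$ (Claim \ref{build}.1)

\medskip

For each $\sigma<\lambda^+$ the conditions $(q_0,\{(\sigma,n)\})$, for
$n<\omega$, form a maximal anti-chain. By countable completeness there is an
$f_{\sigma}:Z\to\omega$ with
$[f_{\sigma}^{-1}(n)]_{\D}=(q_0,\{(\sigma,n)\})$ for all $n$. For
$\sigma\neq\sigma'$ let
\[b_{\sigma,\sigma'}=[\{z:f_{\sigma}(z)\neq f_{\sigma'}(z)\}]_{\D}.\]

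{\bf Claim \ref{build}.2.}\quad The large elements, together with the
elements $b_{\sigma,\sigma'}$, have the finite intersection property.

\medskip

Proof of Claim \ref{build}.2:\quad
Given finitely many $b_{\sigma,\sigma'}$, choose a one-one $y\in C$ whose
domain contains all the indices involved. Then $(q_0,y)$ lies below each of
them. Now let $b_l$ be $\alpha_l$-large for $l\leqslant m$, where
$\alpha_0\leqslant\cdots\leqslant\alpha_m$. Starting from $(q_0,y)$, extend
successively, at step $l$ to a condition in $Q_{\alpha_l}\times C$ below
$b_l$. The last condition is a non-zero lower bound for all the given
elements. \quad $\Box$ (Claim \ref{build}.2)

\medskip

Extend the family in Claim \ref{build}.2 to an ultrafilter $\E$ on $\boB$,
and let $\F$ consist of the sets $Y\subseteq Z$ with $[Y]_{\D}\in\E$. The
functions $f_{\sigma}$ are pairwise distinct modulo $\F$. So
$|\omega^Z/\F|\geqslant\lambda^+$.

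\medskip

{\bf Claim \ref{build}.3.}\quad $\F$ is not $(\omega,\lambda)$-regular.

\medskip

Proof of Claim \ref{build}.3:\quad
Suppose $u(z)$ is a finite subset of $\lambda$ for each $z\in Z$, and $[u]$
is a $\lambda$-cover. Since $\F$ is fine, we may assume $u(z)\subseteq z$. By
countable completeness and finitely many uses of normality, every
$\D$-positive set has a $\D$-positive subset on which $u$ is constant. So the
non-zero elements $a_x=[\{z:u(z)=x\}]_{\D}$, for finite $x\subseteq\lambda$,
form a maximal anti-chain. By Claim \ref{build}.1 there is a family $W$ of
fewer than $\lambda$ finite sets with $\bigvee_{x\in W}a_x\in\E$. Take
$\alpha\in\lambda\smallsetminus\bigcup W$. Then
$[\{z:\alpha\in u(z)\}]_{\D}$ is disjoint from each $a_x$ with $x\in W$, and
hence from their supremum. So it is not in $\E$, a contradiction.
\quad $\Box$ (Claim \ref{build}.3)

\medskip

It remains to show that $\F$ is $(\omega,\theta)$-regular for every
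$\theta<\lambda$. The identity function on $Z$ represents a $\lambda$-cover
$c$ with $\|c\|\leqslant j(\omega)$. By Claim \ref{build}.3,
$\|c\|=\delta(\lambda)=j(\omega)$. So $\cof(j(\omega))=\lambda$ by
Lemma \ref{cofinality}. Let $e:j(\omega)\to c$ be an internal bijection. For
$\theta<\lambda$ the set $\{e^{-1}(j(\alpha)):\alpha<\theta\}$ is contained
in some $\zeta<j(\omega)$. Then $e''\zeta$ is an $M$-finite $\theta$-cover.
\quad $\Box$

\begin{Theorem}\label{sharp}
Assume GCH. Suppose $\lambda>\omega$ is regular and there is a countably
complete, normal, fine, $\lambda$-dense filter on the set of all countable
subsets of $\lambda$. Then, after adding $\omega_1$ Cohen reals, GCH still
holds and there is an ultrafilter $\F$ on $\lambda$ such that
$\rho(\omega)=\lambda$ and $|\omega^{\lambda}/\F|=\lambda^+$.
\end{Theorem}

\noindent {\bf Proof:}\quad
Let $\D$ be the given filter and $Z$ its underlying set, so $|Z|=\lambda$.
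Let $Q$ be a dense set of non-zero elements of $\Pow(Z)/\D$ with $1\in Q$ and
$|Q|\leqslant\lambda$. The poset $\boP=\Fn(\omega_1,\omega)$ preserves
cardinals, cofinalities and GCH. By Lemma \ref{facts}(1),
$j^*(\boP)=\Fn((\lambda^+)^V,\omega)$, and $j^*$ is the identity on $\boP$.
So by Lemma \ref{facts}(2), in $V^{\boP}$ the completion of
$\Pow(Z)/\bar{\D}$ is isomorphic to the completion of
\[Q\times\Fn(\lambda^+\smallsetminus\omega_1,\omega).\]
This poset has the $\lambda^+$-c.c., because $|Q|\leqslant\lambda$ and the
second factor is c.c.c. By Lemma \ref{facts}(1) applied in $V^{\boP}$, the
algebra $\Pow(Z)/\bar{\D}$ is already complete. Now Lemma \ref{build} gives
an ultrafilter $\F$ on $Z$ with $\rho(\omega)=\lambda$ and
$\lambda^+\leqslant|\omega^Z/\F|\leqslant 2^{\lambda}=\lambda^+$. Transfer it
to $\lambda$ by a bijection. \quad $\Box$

\begin{Remark}
(1) In the model of GCH that Eskew \cite{Eskew} obtains from a
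super-almost-huge cardinal, the hypothesis of Theorem \ref{sharp} holds for
every regular $\lambda>\omega$. So the conclusion can hold for all these
$\lambda$ at once. In particular, the first part of Corollary \ref{cor} does
not extend to regular cardinals: a non-regular ultrafilter on $\lambda$ can
give an ultrapower of $\omega$ of size $2^{\lambda}$.

(2) Together with Remark \ref{better}(2), this gives an exact answer for
$\omega<\rho(\omega)<\aleph_{\omega}$. Under GCH the size of $\ul$ is
$\rho(\omega)$ or $\rho(\omega)^+$, and both values can occur.

(3) We do not know whether the third value $\rho(\omega)^{++}$ in
Theorem \ref{gch} can occur. Nor do we know whether singular sizes are
excluded by the weaker assumption that $2^{\eta}<\eta^{+\omega}$ for all
infinite $\eta$.
\end{Remark}

\end{document}
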